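# Dilatonic rigidity of the conformal Carter class with an arbitrary conformal factor

Claude

*Autonomous unpublished manuscript*

## Abstract

We study charged solutions of Einstein–Maxwell–dilaton theory, with coupling $\alpha\neq0$ and no potential, whose metric is conformal to the off-shell Carter metric. No functional form is assumed for the conformal factor, the structure functions or the scalar, and the scalar may be ordinary or phantom. We first integrate the aligned sector completely. It is empty unless the scalar is ordinary and $\alpha^2=3$, where it consists of one explicit Kaluza–Klein family and its dual. We then prove that the field equations force alignment, by expanding a local solution formally about the complex ring singularity and about the zeros of the Killing area function. Two non-aligned cases are not covered: structure functions of the form $P=R(-p^2)$, $Q=R(q^2)$ with $R$ rational, and the phantom coupling $\alpha^2=4/3$. In particular, an ordinary dilaton admits no charged type-D solution with quartic structure functions, whatever the conformal factor.

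## I. Introduction

The Plebański–Demiański (PD) electrovacuum [1] and the non-aligned Ovcharenko–Podolský electrovacuum [2] are both conformal to Carter's metric [3]. They exhaust the doubly aligned and the fully non-aligned non-null Einstein–Maxwell solutions of that form [4]. The form itself arises for stationary axisymmetric type-D metrics with geodesic, shear-free principal directions [4,5]. Dilatonic black holes in related magnetic backgrounds have recently been constructed [6], and one may ask whether a dilaton is compatible with the conformal Carter structure.

The closest result is due to Bixano and Matos [7]. For an ordinary scalar they exclude a nonconstant dilaton in two situations. In the first, the conformal factor is the bilinear PD one. In the second, its square is a specific biquadratic polynomial and the scalar gradient has a quadratic Stäckel form. They leave open phantom scalars, more general conformal factors and non-Stäckel gradients. The uncharged sector was treated by Anabalón [8], and an obstruction for a conformally coupled scalar appears in [9].

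We remove the restrictions on the conformal factor and on the scalar gradient, and allow both signs of the kinetic term. The outcome, Theorem IV.5, is a classification of the charged solutions. The surviving family is not new: it is a Kaluza–Klein reduction of the Ricci-flat metrics of Lü, Mei and Pope [10]. Our contribution is the proof that nothing else occurs, outside the two cases named in the abstract.

The proof combines three classical ideas: algebraic reconstruction of the matter from the metric [11], Taylor homomorphisms of differential fields [12], and leading-exponent analysis [13]. Section II gives the field equations. Section III constructs the formal expansions, and Section IV proves the rigidity results. Component calculations and the exponent analysis are collected in the appendices.

## II. The field equations

### A. Ansatz and conventions

The action is
$$S=\int\sqrt{-g}\,\big[\mathcal R-2\epsilon(\nabla\phi)^2-\kappa^2F_{\mu\nu}F^{\mu\nu}\big]d^4x,\qquad \kappa=e^{w},\quad w=-\alpha\phi, \tag{1}$$
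with $\alpha\ne0$. The scalar is ordinary for $\epsilon=1$ and phantom for $\epsilon=-1$. The equations are invariant under constant shifts of $\phi$, with $F$ rescaled, and under the duality $(F,\phi)\to(\kappa^2{\star F},-\phi)$. The metric is
$$g=\frac1{\Omega^2}\Big[-\frac Q\Sigma\theta_0^2+\frac P\Sigma\theta_3^2+\Sigma\Big(\frac{dq^2}Q+\frac{dp^2}P\Big)\Big], \tag{2}$$
where $\theta_0=dt-p^2d\varphi$, $\theta_3=dt+q^2d\varphi$, $\Sigma=z\bar z$ and $z=q+ip$.

A *charged solution* is a smooth solution on a connected open set of the $(p,q)$ plane with $\Omega(p,q),P(p),Q(q),\Sigma>0$ and $F\not\equiv0$. As in [7], $\phi$ and the components of $A=A_t\,dt+A_\varphi\,d\varphi$ depend only on $(p,q)$. We do not restrict the sign of $Q-P$.

We call $(P,Q)$ a *massless pair* if
$$P=R(-p^2),\qquad Q=R(q^2)\qquad\text{for one rational function }R. \tag{3}$$
The only nonzero Weyl scalar of (2) is [7]
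$$\Psi_2\propto Q''+P''-6(Q'+iP')/z+12(Q-P)/z^2. \tag{4}$$
It vanishes when $R$ is a polynomial of degree at most two. Thus a massless pair of quartics is conformally flat.

### B. Logarithmic principal coordinates

We work near a point with $pq\ne0$, and reflect $p$ so that $pq>0$. Put
$$q=e^\eta,\qquad p=ie^\xi,\qquad \tau=\tfrac12(\eta+\xi),\qquad\sigma=\tfrac12(\eta-\xi).$$
Then $\partial_\eta=q\partial_q$, $\partial_\xi=p\partial_p$ and $\tanh\sigma=z/\bar z$. Define
$$\mathcal A=Q/q^2>0,\qquad \mathcal B=-P/p^2<0,\qquad \delta=\mathcal A-\mathcal B,\qquad s=\mathcal A+\mathcal B,$$
$$h=e^{-\tau}\Omega,\qquad l=\ln h,\qquad U=h^{-2},\qquad W=2h^2\sinh2\sigma .$$
Coordinate subscripts denote derivatives. Note that $\delta_\sigma=s_\tau$ and $s_\sigma=\delta_\tau$.

Write the self-dual field $\mathcal F=\kappa(F+i{\star F})$ as
$$\mathcal F=e^{-2\tau}X\,(dq\wedge\theta_0+i\,dp\wedge\theta_3)+e^{-4\tau}Y\,(P\,dq\wedge\theta_3+iQ\,dp\wedge\theta_0).$$
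Set $\tilde X=-\bar X$, $\tilde Y=\bar Y$ and $N=WY\tilde Y$. The field is *aligned* when $Y=0$, or equivalently $N=0$.

The following equations are derived in Appendix A. The Maxwell equations are
$$\begin{aligned}
X_\eta+X\coth\sigma+(\mathcal BY)_\xi&=-w_\eta\tilde X+w_\xi\mathcal B\tilde Y,\\
X_\xi-X\coth\sigma+(\mathcal AY)_\eta&=w_\xi\tilde X-w_\eta\mathcal A\tilde Y,\\
\tilde X_\eta+\tilde X\tanh\sigma-(\mathcal B\tilde Y)_\xi&=-w_\eta X-w_\xi\mathcal BY,\\
\tilde X_\xi-\tilde X\tanh\sigma-(\mathcal A\tilde Y)_\eta&=w_\xi X+w_\eta\mathcal AY .
\end{aligned}\tag{5}$$
With $\Gamma=\delta_\sigma-2\delta\coth2\sigma$, the Einstein equations are
$$G_1:=h_{\eta\eta}/h-\tfrac14=\epsilon\phi_\eta^2+\mathcal BN,\qquad G_2:=h_{\xi\xi}/h-\tfrac14=\epsilon\phi_\xi^2+\mathcal AN, \tag{6}$$
$$Z:=h_{\eta\xi}/h-\tfrac14-\epsilon\phi_\eta\phi_\xi=-\tfrac12l_\sigma\coth\sigma-WX\tilde Y=-\tfrac12l_\sigma\tanh\sigma+W\tilde XY, \tag{7}$$
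$$T:=\tfrac14\big[\Gamma_\tau-l_\tau\Gamma+(2s\coth2\sigma-\delta_\tau)l_\sigma\big]=WX\tilde X+\mathcal{AB}N, \tag{8}$$
$$\delta(U_{\tau\tau}+U_{\sigma\sigma})+2sU_{\tau\sigma}+3(\delta_\tau U_\tau+s_\tau U_\sigma)+2\delta_{\tau\tau}U=0. \tag{9}$$
The right side of (8) is positive wherever $F\neq0$. The scalar equation is
$$h^2\big[(\mathcal AU\phi_\eta)_\eta-(\mathcal BU\phi_\xi)_\xi\big]=\tfrac12\epsilon\alpha W\big[X^2+\tilde X^2-\mathcal{AB}(Y^2+\tilde Y^2)\big]. \tag{10}$$
We shall also use these combinations of (6) and (7):
$$\frac{h_{\sigma\sigma}}h-\epsilon\phi_\sigma^2=sN-2Z,\qquad \frac{h_{\tau\sigma}}h-\epsilon\phi_\tau\phi_\sigma=-\delta N,\qquad \frac{h_{\tau\tau}}h-1-\epsilon\phi_\tau^2=sN+2Z, \tag{11}$$
$$\epsilon(\mathcal A\phi_\eta^2-\mathcal B\phi_\xi^2)=\mathcal AG_1-\mathcal BG_2. \tag{12}$$

### C. Weyl form and analyticity

Let $\partial_1=\sqrt Q\,\partial_q$, $\partial_2=\sqrt P\,\partial_p$ and
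$$D_\pm=\partial_1\pm i\partial_2=\sqrt{\mathcal A}\,\partial_\eta\pm\sqrt{\mathcal B}\,\partial_\xi,\qquad r_\pm=\sqrt{\mathcal A}\pm\sqrt{\mathcal B}.$$
Equation (9) says that the area function $\rho=\sqrt{PQ}/\Omega^2=\sqrt{\mathcal{AB}}\,U$ is harmonic. Locally, therefore, $\rho=H+\bar H$ with $D_+H=0$.

Write the Killing block of $g$ as $\rho M$, with $\det M=-1$, and regard $A$ as a column vector. In any isothermal coordinates on the orbit space,
$$\begin{gathered}\nabla\!\cdot(\rho M^{-1}\nabla M)=-4\kappa^2\big[M^{-1}\nabla A\cdot\nabla A^{\mathsf T}\big]_{\text{trace-free}},\\ \nabla\!\cdot(\kappa^2M^{-1}\nabla A)=0,\qquad \epsilon\nabla\!\cdot(\rho\nabla\phi)=-\alpha\kappa^2\nabla A^{\mathsf T}\!\cdot M^{-1}\nabla A .\end{gathered}\tag{13}$$

In the coordinates dual to $\partial_1,\partial_2$ this is an analytic elliptic system, so $M$, $A$ and $\phi$ are analytic [14]. The logarithm of the orbit-space conformal factor $\Sigma/\Omega^2$ obeys a Poisson equation with analytic source, and is analytic too. Hence so is $M_{tt}\Sigma/(\rho\Omega^2)=1/Q-1/P$. It follows that $P,Q,p,q,\Omega$ are all analytic, and it suffices to argue with germs at one point.

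## III. Formal expansions at complex loci

Throughout this section we fix a charged solution for which $(P,Q)$ is not massless and $\epsilon\alpha^2\neq-4/3$.

A local solution need not continue analytically to $z=0$ or to $\rho=0$. We replace continuation by an algebraic construction.

### A. Places

Consider four fields of meromorphic germs. The field $\mathcal K_q$ is generated over $\mathbb C$ by $q$, $\sqrt Q$ and their derivatives, and $\mathcal K_p$ is defined likewise. The fields $\mathcal K_H$ and $\mathcal K_{\bar H}$ are generated by $H$ and by $\bar H$, with their derivatives. Their compositum $\mathcal K$ contains the metric components and all their derivatives.

A *place* is a discrete valuation ring $\mathcal O$ of $\mathcal K$ that contains these four fields and is stable under $\partial_1,\partial_2$. Every nonzero element of the four fields is then a unit. A *ring place* is a place at which $z$ is a uniformizer and $Q-P$ is a unit.

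**Lemma III.1 (Existence of places).**

(a) A ring place exists.

(b) If $H$ is nonconstant and $(D_-H)^2\notin\mathbb C(H)$, there is a place with uniformizer $\rho$ at which $\partial_1\rho$ and $\partial_2\rho$ are units.

*Proof.* We use one extension step repeatedly. Let $\mathcal O$ be a discrete valuation ring of a field $\mathcal K_0$ of germs, with uniformizer $\pi$. Let $D$ be a derivation that preserves $\mathcal O$, with $D\pi$ a unit. Then $D$ lowers every nonzero order by exactly one, so nonzero $D$-constants are units. Let $f$ be a germ with $Df=0$.

If $f$ is transcendental over $\mathcal K_0$, localize $\mathcal O[f]$ at $(\pi)$. If $f$ is algebraic, differentiating its monic minimal polynomial shows that the coefficients are $D$-constants. They lie in $\mathcal O$, and the discriminant is a unit. In this case localize $\mathcal O[f]$ at any irreducible factor of the reduced polynomial.

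Either way we obtain a $D$-stable discrete valuation ring with the same uniformizer. If $f\notin\mathcal K_0$, we can make its residue differ from any one prescribed old residue. Countably many steps adjoin a whole field of $D$-constants. The result is stable under every derivation that preserves both that field and $\mathcal O$.

(a) Start from $\mathbb C[p,q]$ localized at $(z)$. Adjoin $\mathcal K_p$ using $D=\partial_q$. Then adjoin $\mathcal K_q$ using $D=\partial_p$, beginning with $Q$.

If $Q$ is not rational, then $Q\notin\mathcal K_p(q)$, and we can make $Q-P$ a unit. If $P$ is not rational, reverse the order. If both are rational, $Q-P$ is a unit unless $Q(q)=P(iq)$, which for real $P,Q$ is (3).

Now $D_\pm z=\sqrt Q\mp\sqrt P$ are units. Adjoin $\mathcal K_H$ using $D_+$ and $\mathcal K_{\bar H}$ using $D_-$.

(b) Apply the same construction to $\mathbb C[H,\bar H]$ localized at $(\rho)$, with the derivations $\partial/\partial H$ and $\partial/\partial\bar H$. Arrange that $(D_-H)^2-(D_+\bar H)^2=-4i\,\partial_1\rho\,\partial_2\rho$ is a unit. Then adjoin $\mathcal K_p$ using $\partial_1$ and $\mathcal K_q$ using $\partial_2$. ∎

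At a ring place with residue field $\Bbbk$, the Taylor map
$$f\longmapsto\sum_jf_j\sigma^j,\qquad f_j=\frac{1}{j!}\,\partial_\sigma^jf\bmod z,$$
embeds $\mathcal O$ in $\Bbbk[[\sigma]]$. Since $\partial_\tau z=z$, the derivation $\partial_\tau$ acts on the coefficients, where we denote it by a prime. Functions algebraic over $\mathcal K$ become Puiseux series over $\bar\Bbbk$, and all differential equations are preserved. The map is injective, so an identity proved for the series holds for the original solution. The same construction applies at the places of part (b).

In formulas for coefficients, $\delta$ and $s$ denote their values at $\sigma=0$, where $\delta\ne0$. The full series are $\delta+s'\sigma+\frac12\delta''\sigma^2+\cdots$ and $s+\delta'\sigma+\cdots$. We put
$$L=\delta'/\delta,\qquad V=\delta''/\delta,\qquad v=s/\delta,\qquad n=s'/\delta .$$
The order of $\rho$ at any place is $0$ or $1$, because either $\rho$ is constant or $D_-\rho=D_-H$ is a unit.

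### B. Cauchy data for the conformal factor

**Lemma III.2.** Suppose that $\rho$ is a unit at a ring place, and that $l_\sigma=0$ and $l_\tau=L$ at $\sigma=0$. Then $l_\sigma=3l_3\sigma^2+4l_4\sigma^3+\cdots$, with
$$6l_3=n''-Ln'. \tag{14}$$
If also $l_3=0$ and $V'=0$, then $l_\sigma\equiv0$ and $h_{\tau\tau}=Vh$.

*Proof.* We have $U_0=C/\delta^2$ with $C'=0$, and $U_1=0$. The operator $\mathcal Lf=U_0''f+3U_0'f'+2U_0f''$ satisfies
$$\mathcal L(\delta f)=2U_0\delta\,(f''-Lf').$$
Order $\sigma^0$ of (9) gives $U_2=0$. Order $\sigma$ gives $6\delta U_3+\mathcal Ls'=0$, which is (14).

The kernel of $\mathcal L$ consists of the $\delta f$ with $f'=c\delta$ and $c$ constant. For such $f$ one has $(\delta f)''=\delta(Vf+3c\delta')$. When $V$ is constant this lies in the kernel again. If in addition $l_3=0$, then $\mathcal L$ annihilates all of $\delta,s',\delta'',s''',\dots$. Hence $U_0$ itself solves (9). Since $\delta\neq0$, a power series solution is determined by $U_0$ and $U_1$, so $U=U_0$. ∎

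### C. The matter fields at the ring

**Lemma III.3 (Algebraic reconstruction).** The functions $\phi_\eta,\phi_\xi,X,Y,\tilde X,\tilde Y$ are algebraic over $\mathcal K$.

*Proof.* Introduce the real elements of $\mathcal K$
$$K_1=h_{\eta\xi}/h-\tfrac14+\tfrac12l_\sigma\coth2\sigma,\qquad K_2=T-\mathcal AG_1-\mathcal BG_2.$$
Insert (6)–(8) into $(WX\tilde Y)(W\tilde XY)=(WX\tilde X)N$. The terms in $N^2$ cancel, leaving $2\epsilon K_1\phi_\eta\phi_\xi=K_2N+K_3$ with $K_3\in\mathcal K$. Squaring and using (6) gives a quadratic equation for $N$ with leading coefficient $K_2^2-4\mathcal{AB}K_1^2$. Since $\mathcal{AB}<0$, this coefficient vanishes only if $K_1=K_2=0$.

Suppose that $K_1=K_2=0$, and take a ring place. If $\rho$ vanished there, we would have $K_1\sim-5/(16\sigma^2)$. So $\rho$ is a unit. The absence of poles in $K_1$ and $K_2$ gives the hypotheses of Lemma III.2, and then
$$K_1=\tfrac14(V-1)-\tfrac34l_3\sigma+\cdots.$$
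Thus $V=1$ and $l_3=0$. The lemma gives $G_1=G_2=0$. Then $T=0$, which contradicts $F\not\equiv0$.

Therefore $N$ is algebraic. By (6)–(8), so are $\phi_\eta$, $\phi_\xi$ and all products of $X$ or $Y$ with $\tilde X$ or $\tilde Y$.

Put $f_\pm=X\pm\sqrt{\mathcal{AB}}\,Y$ and $\tilde f_\pm=\tilde X\pm\sqrt{\mathcal{AB}}\,\tilde Y=-\bar f_\pm$. The first two equations of (5) give
$$D_-f_-+r_+X\coth\sigma-\sqrt{\mathcal{AB}}\,Y\,\partial_\tau r_-=-\tilde f_-D_+w .$$
If $f_-=0$, then $X(r_+\coth\sigma-\partial_\tau r_-)=0$. The bracket has a pole at a ring place, so $F=0$. Hence $f_-\ne0$, and likewise $f_+\neq0$.

The product of $f_+f_-$ and $\tilde f_+\tilde f_-$ is algebraic. Their sum is algebraic by (10), because $\alpha\ne0$. So $f_+f_-$ is algebraic. The ratio $f_+/f_-=f_+\tilde f_-/(f_-\tilde f_-)$ is algebraic as well, and the claim follows. ∎

**Proposition III.4 (Regularity).** At every ring place $\rho$ is a unit, and $\phi_\tau,\phi_\sigma,X,Y,\tilde X,\tilde Y$ are power series. Moreover $X_0=0$ and $(Y_0,\tilde X_0,\tilde Y_0)\ne0$.

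*Proof.* If $\phi_\tau$ has negative order, then $\partial_\sigma\phi_\tau=\partial_\tau\phi_\sigma$ shows that $\phi_\sigma$ has strictly smaller order. Since $\delta\ne0$, equation (12) leaves two alternatives. If $\rho$ is a unit, $d\phi$ has nonnegative order, and we put $\gamma=0$. If $\rho$ has order one, then $w_\sigma\sim\gamma/\sigma$ with $\gamma^2=\frac34\epsilon\alpha^2$.

Let $j$ be the least exponent in the Maxwell field. By (5), the coefficients of $\sigma^j$ satisfy
$$\begin{aligned}(j+2)X_j-j\mathcal BY_j&=-\gamma(\tilde X_j+\mathcal B\tilde Y_j),& j(\tilde X_j+\mathcal B\tilde Y_j)&=-\gamma(X_j-\mathcal BY_j),\\ (j+2)X_j-j\mathcal AY_j&=\gamma(\tilde X_j+\mathcal A\tilde Y_j),& j(\tilde X_j+\mathcal A\tilde Y_j)&=\gamma(X_j-\mathcal AY_j).\end{aligned}\tag{15}$$

Suppose that $\rho$ has order one. Then $W$ is a unit and $\gamma\neq0$. By (15), both pairs $(X_j,Y_j)$ and $(\tilde X_j,\tilde Y_j)$ are nonzero. Equations (6)–(8) give
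$$WX\tilde Y\sim\frac1{4\sigma^2},\qquad N=o(\sigma^{-2}),\qquad \tilde XY,\ X\tilde X=O(\sigma^{-2}).$$
Hence $j=-1$, $Y_j=0$ and $X_j\ne0$. The first line of (15) now gives $\gamma^2=-1$. This is the excluded value $\epsilon\alpha^2=-4/3$.

So $\rho$ is a unit and $\gamma=0$. Then (15) allows only $j=0$ with $X_0=0$, or $j=-2$ with $X_{-2}$ the only nonzero coefficient. In the second case the right side of (10) has order $-3$, while the left side has order greater than $-1$. Thus $j=0$.

Finally, let $j_1$ and $j_2$ be the least nonintegral exponents in the Maxwell field and in $\phi_\sigma$, possibly infinite. Those of $\phi_\tau$ are at least $j_2+1$. The system (15) is nonsingular at $j_1$, so (5) requires $j_2\le j_1-1$. Equation (10) requires $j_2\ge j_1+2$. Both exponents are therefore infinite. ∎

The mode $j=-2$ is the Coulomb field of the PD solution. A nonzero dilatonic coupling removes it.

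### D. Zeros of the area function

**Proposition III.5.** If $H$ is nonconstant, then $(D_-H)^2$ is a rational function of $H$.

*Proof.* Suppose not, and take the place of Lemma III.1(b). If $\Sigma$ vanished there, we could assume after complex conjugation that $z$ does. Then $z$ would be a uniformizer, and $D_\pm z$ would be units because $D_\pm\rho$ are. This would be a ring place at which $\rho$ vanishes, contrary to Proposition III.4. Hence $\Sigma$ is a unit, and $g/\rho$ is regular and nondegenerate.

Expand in $\rho$ at fixed harmonic conjugate $\zeta$. As before, (12) gives $w_\rho\sim\gamma/\rho$ with $\gamma^2=\frac34\epsilon\alpha^2$, and $w_\zeta$ has nonnegative order. The vectors $\mathbf e=\kappa A_\rho$ and $\mathbf b=\kappa A_\zeta$ obey
$$(\partial_\rho-w_\rho)\mathbf b=(\partial_\zeta-w_\zeta)\mathbf e,\qquad(\partial_\rho+w_\rho)M^{-1}\mathbf e+(\partial_\zeta+w_\zeta)M^{-1}\mathbf b=0 .$$
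At their least exponent $j$ we find $(j-\gamma)\mathbf b_j=(j+\gamma)\mathbf e_j=0$. Using duality, assume that $j=\gamma$, $\mathbf b_j\neq0$ and $\mathbf e_j=0$.

The rank-one matrix $\mathbf b_j\mathbf b_j^{\mathsf T}$ is not proportional to $M$. The right side of the first equation of (13) therefore has order exactly $2\gamma$. The left side is a power series, so $2\gamma$ is a positive integer.

*Case $2\gamma\ge2$.* Here $W$ has order $-1$, so (7) and (8) give $l_\sigma=O(\rho)$ and $T=O(\rho)$. In particular $\partial_\sigma$ preserves the maximal ideal, and we may expand in the Taylor variable $r$ of $\partial_\tau$. Then
$$l_\tau=-\frac1{2r}+O(1),\qquad \Gamma_\tau-l_\tau\Gamma=O(r),$$
whence $\Gamma=O(r^2)$.

In the residue field, $\delta$ and $\delta_\tau$ thus solve $f_\sigma=2f\coth2\sigma$, and hence $f_{\sigma\sigma}=4f$. It follows that $\mathcal A_{\eta\eta\eta}-4\mathcal A_\eta$ and $\mathcal B_{\xi\xi\xi}-4\mathcal B_\xi$ have zero residue. They belong to $\mathcal K_q$ and $\mathcal K_p$, so they vanish identically. Write $\mathcal A=a_0+a_+e^{2\eta}+a_-e^{-2\eta}$, and similarly $\mathcal B$ with coefficients $b_0,b_\pm$. Then
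$$-\tfrac12\Gamma\sinh2\sigma=(a_0-b_0)\cosh2\sigma+(a_+-b_+)e^{2\tau}+(a_--b_-)e^{-2\tau}.$$
The vanishing of the residues of $\Gamma,\Gamma_\sigma,\Gamma_\tau$ forces $a_0=b_0$ and $a_\pm=b_\pm$. The pair is massless, a contradiction.

*Case $2\gamma=1$.* Put
$$\mathbf x=\big(M^{-1}M_\rho,\ w_\rho-\tfrac1{2\rho},\ \rho^{-1/2}M^{-1}\mathbf e\big),\qquad \mathbf y=\big(M,\ w_\zeta,\ \rho^{-1/2}\mathbf b\big).$$
The system (13) expresses $(\partial_\rho+\rho^{-1})\mathbf x$ and $\partial_\rho\mathbf y$ as polynomials in $\mathbf x$, $\mathbf y$ and their $\zeta$-derivatives. It is invariant under $(\rho,\mathbf x)\to(-\rho,-\mathbf x)$.

Since $\mathbf x$ has order greater than $-1$, the equations give $\mathbf x=O(\rho)$ and determine every coefficient recursively from $\mathbf y|_{\rho=0}$. Therefore $\mathbf x$ is an odd power series and $\mathbf y$ an even one. Write the orbit metric as $e^{2\psi}(d\rho^2+d\zeta^2)$. The Einstein quadrature
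$$\psi_\rho=-\frac1{4\rho}+\frac\rho8\operatorname{tr}\big[(M^{-1}M_\rho)^2-(M^{-1}M_\zeta)^2\big]+\epsilon\rho(\phi_\rho^2-\phi_\zeta^2)+\mathbf e^{\mathsf T}M^{-1}\mathbf e-\mathbf b^{\mathsf T}M^{-1}\mathbf b$$
shows that $\psi_\rho$ is odd. Hence $\rho\to-\rho$ is a formal isometry of $g/\rho$.

By (4), $\Psi_2\not\equiv0$, since that expression has a double pole at a ring place. The Weyl tensor then determines, up to sign, the involution that equals $+1$ and $-1$ on the two principal 2-planes. The reflection fixes the Killing directions, so it commutes with this involution. Its normal $d\rho$ is therefore an eigenvector at $\rho=0$. This means $\partial_1\rho\,\partial_2\rho=0$ there, contrary to the choice of place. ∎

## IV. Dilatonic rigidity

### A. The aligned sector

This subsection uses nothing from Section III and has no exceptional cases. We may take $\alpha>0$, by changing the sign of $\phi$.

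**Theorem IV.1 (Aligned classification).** An aligned charged solution exists only if $\epsilon=1$ and $\alpha^2=3$. Up to duality and a shift of $\phi$, the aligned charged solutions are exactly
$$\begin{gathered}\Omega^2=\frac{(c_0+c_1p^2q^2)^2}{pq},\qquad\phi=\frac{\sqrt3}2\ln(pq),\qquad A=e\big[(q^2-p^2)\,dt-p^2q^2\,d\varphi\big],\\
Q=4e^2\Big(\frac{c_0^2}{q^2}+c_1^2q^6\Big)+\mu_2c_0+\mu_0q^2+\mu_1c_1q^4,\\
P=-4e^2\Big(\frac{c_0^2}{p^2}+c_1^2p^6\Big)+\mu_1c_0-\mu_0p^2+\mu_2c_1p^4,\end{gathered}\tag{16}$$
with real constants, $e\ne0$ and $(c_0,c_1)\neq(0,0)$.

*Proof.* With $Y=0$, equation (7) gives $l_\sigma=Z=0$, and (11) gives $\phi_\sigma=0$. Equations (5) become $X_\tau=\tilde X_\tau=0$ and
$$X_\sigma=-2X\coth\sigma-w'\tilde X,\qquad\tilde X_\sigma=-2\tilde X\tanh\sigma-w'X, \tag{17}$$
where $w'=w_\tau$. Hence $w'$ is constant. This is the integrability condition used in [7]. By (11), $h''=\nu^2h$ with $\nu^2=1+\epsilon\phi'^2$ constant.

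Equation (9) integrates to $\delta=h\,[f_1(\sigma)+f_2(\sigma)m(\tau)]$, where $m'=h$. Divide $\delta_{\tau\tau}=\delta_{\sigma\sigma}$ by $h$ and differentiate in $\tau$. This gives $f_{2,\sigma\sigma}=4\nu^2f_2$. The scalar equation reads
$$\phi'f_2=2\epsilon\alpha\,(X^2+\tilde X^2)\sinh2\sigma. \tag{18}$$
If $w'=0$, then $X\propto\sinh^{-2}\sigma$ and $\tilde X\propto\cosh^{-2}\sigma$, and (18) forces $F=0$. So $w'\ne0$.

The functions in (18) solve linear differential equations. We may therefore continue (18) analytically to $\sigma=0$ and along the positive real axis. The solutions of (17) with $X\sim\sigma^{-2}$ violate (18). Hence, up to a common factor,
$$X=-\tfrac13w'\sigma+\cdots,\qquad \tilde X=1+\big(\tfrac16w'^2-1\big)\sigma^2+\cdots.$$
In particular $f_2(0)=0$, so $f_2\propto\nu^{-1}\sinh2\nu\sigma$. The next order of (18) gives $\frac49w'^2-2=\frac23(\nu^2-1)$, that is,
$$w'^2=3+\tfrac32\nu^2.$$

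As $\sigma\to+\infty$, the coefficients of (17) converge exponentially. Every nonzero solution is asymptotic to a multiple of $e^{(-2\mp w')\sigma}(1,\pm1)$. Comparison with (18) shows that $\nu$ may be taken real and positive, with
$$w'^2=(\nu+1)^2.$$
The two relations give $(\nu-2)^2=0$. Thus $\epsilon\phi'^2=3$ and $w'^2=9$, so $\epsilon=1$ and $\alpha^2=3$.

By duality take $w'=-3$. Then $(X,\tilde X)=c\,(\sinh\sigma,\cosh\sigma)$, which is the field of the potential in (16), and (18) gives $f_2=c^2\sinh4\sigma$. Choosing $m=h'/4$, we get $f_{1,\sigma\sigma}=4f_1$. In the original variables,
$$\frac Q{q^2}+\frac P{p^2}=\Big(\frac{c_0}{pq}+c_1pq\Big)\Big(\mu_1\frac qp+\mu_2\frac pq\Big)+4e^2\Big(c_1^2p^2q^2-\frac{c_0^2}{p^2q^2}\Big)\Big(\frac{q^2}{p^2}-\frac{p^2}{q^2}\Big),$$
and this separates into (16).

Conversely, every equation except (8) now holds by construction. Equation (8) reads $f_{2,\sigma}-2f_2\coth2\sigma=8X\tilde X\sinh2\sigma$, and both sides equal $4c^2\sinh^22\sigma$. ∎

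### B. The equations induced on the ring

We return to the assumptions of Section III and fix a ring place. By Proposition III.4 all fields are power series, and $W=W_1\sigma+O(\sigma^3)$ with $W_1\ne0$.

Equations (7) and (8) give the hypotheses of Lemma III.2. Write $\phi'$ for the value of $\phi_\tau$ at $\sigma=0$. Order $\sigma^0$ of (11) and (10) yields
$$E:=\epsilon\phi'^2=V-1,\qquad\phi_\sigma=-\phi''\sigma+3\phi_3\sigma^2+\cdots.$$
Order $\sigma$ of (7) and (11) yields
$$E'=-2\delta N_1,\qquad 3l_3=sN_1,\qquad Y_0(2\tilde X_0+s\tilde Y_0)=0, \tag{19}$$
where $N_1=W_1Y_0\tilde Y_0$. Together with (14), this gives
$$n''-Ln'+vE'=0. \tag{20}$$

**Proposition IV.2.** If $E'=0$, the solution is aligned.

*Proof.* By (19), $N_1=l_3=0$. Lemma III.2 then gives $l_\sigma\equiv0$ and $h_{\tau\tau}=Vh$. If $E=0$, then $G_1=G_2=0$. Since $\mathcal A>0>\mathcal B$, equation (12) gives $d\phi=0$, and (6) gives $N=0$.

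Let $E\ne0$, and suppose that $N$ has finite order $j\geq2$. By the second equation of (11), $\phi_\sigma$ has order $j$, so $\phi_\tau=\phi'+O(\sigma^{j+1})$. The other two equations show that $sN$ and $Z$ are $O(\sigma^{j+1})$. Thus $s=0$ at $\sigma=0$. Also $\tilde X_0=0$, because $\tilde X/\tilde Y=Z/N$.

By Proposition III.4 and $N_1=0$, exactly one of $Y_0,\tilde Y_0$ is nonzero. Equation (B1) of Appendix B gives $Y_1=-w'\tilde Y_0$ and $\tilde Y_1=-w'Y_0$. Order $\sigma^2$ of the second equation of (11) then reads
$$3\epsilon\phi_3=\alpha\delta W_1(Y_0^2+\tilde Y_0^2)\neq0 .$$
The scalar equation (B2) gives one quarter of this value, a contradiction. ∎

If $E'\ne0$, then $\phi',\phi'',Y_0,\tilde Y_0$ are all nonzero. Put
$$\tilde\mu=\tilde Y_0'/\tilde Y_0,\qquad k=w'\tilde Y_0/Y_0,\qquad\tilde k=w'Y_0/\tilde Y_0,\qquad\varpi=v^2-1=4\mathcal{AB}/\delta^2\neq0.$$

**Lemma IV.3.** If $E'\neq0$, then
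$$\begin{aligned}v\tilde k&=\phi'''/\phi''-L-\tilde\mu,& vk&=-\varpi\tilde\mu-\tfrac32(vn-L),\\ k'/k&=\tilde\mu+2L-v\tilde k,& n'\phi'/\phi''&=3vL-2n+\tfrac34(\varpi\tilde k-k).\end{aligned}\tag{21}$$

These are the next-order coefficients of the field equations. They are computed in Appendix B.

### C. Exclusion of the non-aligned branch

**Proposition IV.4.** The case $E'\ne0$ does not occur.

*Proof.* Assume $E'\neq0$. The plan is to show that $E$ has a movable pole with rational exponents, and then that no such exponents exist.

*Step 1: $v\neq0$.* If $v=0$, then $n=0$, and (21) gives $\tilde\mu=-\frac32L$, $\phi'''/\phi''=-\frac12L$ and $k=-\tilde k$. Since $k\tilde k=w'^2$, it also gives $\phi''/\phi'=k'/k=\frac12L$. These relations imply $L'=-L^2$. Then $V=0$, contrary to $E'\neq0$.

Put $a=vk/\varpi$, $b=v\tilde k$ and $\Pi=\delta^2\varpi$. From (21),
$$ab=\frac{\epsilon\alpha^2Ev^2}\varpi,\qquad b-a=\frac{\phi'''}{\phi''}-L+\frac34\frac{\Pi'}\Pi,\qquad b+a=2L-\frac34\frac{\Pi'}\Pi-\frac{k'}k, \tag{22}$$
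$$vn'\frac{\phi'}{\phi''}+\frac78vn-\frac94v^2L+\frac38L=\frac34\varpi\frac{\phi'''}{\phi''}. \tag{23}$$
In particular, $a$ and $b$ are linear combinations of logarithmic derivatives.

*Step 2: the ring data generate a function field of transcendence degree at most two.* At $\sigma=0$ we have $\rho=C\sqrt{\mathcal{AB}}/\delta^2$, $\delta=r_+r_-$ and $l_\eta=l_\xi=L/2$. Therefore
$$D_-H=D_-\rho=-\rho\,\frac{r_-r_+'}{r_+},\qquad H'=-\frac{r_-D_-H}{2\sqrt{\mathcal{AB}}}=\frac{Cr_+'}{2r_+^3}.$$
With $u_\pm=r_\pm^2$, it follows that $H+C/(4u_+)$ is constant and that $(D_-H)^2=C^2\varpi u_+'^2/(16u_+^3)$. Analogous formulas relate $\bar H$ and $u_-$.

If $H$ were constant, $\delta$ would be constant, and so would $E$. Hence Proposition III.5 applies, and
$$\varpi\,u_\pm'^2=R_\pm(u_\pm) \tag{24}$$
for nonzero rational functions $R_\pm$ over the field $\mathfrak c$ of constants of $\bar\Bbbk$. By (22) and (24), the differential field $\mathbb L=\mathfrak c(r_\pm,r_\pm',k,\tilde k)$ is a finite extension of $\mathfrak c(u_+,u_-)$.

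*Step 3: $E$ has a pole along a formal trajectory.* If $\mathbb L$ has transcendence degree one, the nonconstant function $E$ has a pole on the corresponding complete curve.

If the degree is two, take a polar divisor of $E$ on the normalization of $\mathbb P^1\times\mathbb P^1$ in $\mathbb L$. One of $u_\pm$, say $u$, is nonconstant on it. Suppose the foliation defined by the derivation were tangent to this divisor. Every logarithmic derivative would then be $O(u')$, which is $O(\varpi^{-1/2})$ by (24). If $\varpi$ does not vanish on the divisor, $E=L'+L^2-1$ would be regular. If $\varpi$ vanishes, $E$ would be regular by the first equation of (22). So the foliation is transverse, and we restrict to its formal integral curve through the generic point of the divisor.

In both cases $\mathbb L$ embeds in a field of Laurent series in a variable $x$, with derivation $f(x)\,d/dx$, and $E$ has a pole. If $f$ vanished at $x=0$, then $L$ and $L'$ would be regular. So $\tau=\int_0^x dx/f$ has positive order. All quantities are thus Puiseux series in $\tau$ with constant coefficients, the prime is $d/d\tau$, and $E$ has a pole at $\tau=0$.

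Appendix C shows that (20) and (22)–(24) have no such solution. ∎

Propositions IV.2 and IV.4 show that the solution is aligned. With Theorem IV.1 this proves the main result.

**Theorem IV.5 (Conformal Carter rigidity).** Let $\alpha\ne0$ and $\epsilon=\pm1$, and consider a charged solution of the form (2). Assume at least one of the following:

1. The Maxwell field is aligned.
2. The pair $(P,Q)$ is not massless, and $\epsilon\alpha^2\neq-4/3$.

Then $\epsilon=1$, $\alpha^2=3$, and the solution is (16), up to duality and a shift of $\phi$.

**Corollary IV.6 (Quartic no-go).** Let $\alpha\neq0$ and $\epsilon\alpha^2\ne-4/3$. No charged solution of Petrov type D has $P$ and $Q$ polynomial of degree at most four, whatever $\Omega$ and $\phi$ may be.

*Proof.* A massless pair of quartics is conformally flat, so Theorem IV.5 applies. The function $Q$ in (16) is never a quartic when $e\ne0$. ∎

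### D. Known solutions and scope

For $c_0=c_1=1$, the functions in (16) are those of the five-dimensional metric (2.5)–(2.6) of [10], with $x=q^2$, $y=-p^2$ and $(a_0,a_1,a_2,a_3)=(4e^2,\mu_1,\mu_0,\mu_2)$. One reduces along their coordinate $t$, after a Wick rotation of the Killing coordinates. For $e=0$, (16) becomes the uncharged solution of [8] that is quoted in [7].

The family meets the region $Q>P>0$ considered in [7]. For example, take $c_0=1$, $c_1=\mu_0=0$, $\mu_2>\mu_1>0$ and $p$ large. An unconditional no-go theorem is therefore false.

The charged part of the quadratic Stäckel no-go of [7] follows from Theorem IV.1. The Einstein equations force that ansatz to be aligned [7], and its conformal factor is not of the form (16).

The twist in (2) is essential. Static metrics conformal to a product of two surfaces, such as the dilaton C-metric [15], exist for every coupling but lie outside (2).

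## V. Conclusions

Charge and a dilatonic coupling are almost incompatible with the conformal Carter structure. In the aligned sector they coexist only at the Kaluza–Klein coupling, in the family (16). For every pair of structure functions that is not massless, an ordinary dilaton forces alignment. This requires no assumption on the conformal factor or on the scalar.

Two non-aligned cases remain open. For massless pairs, the locus $z=0$ is characteristic and no ring place exists. For a phantom scalar with $\alpha^2=4/3$, the system (15) has an extra leading-order solution, which we have neither realized nor excluded. The case $\alpha=0$, scalar potentials and a cosmological constant are not treated.

## Appendix A: Component form of the field equations

Put $X_*=e^{-2\tau}X$, $Y_*=e^{-4\tau}Y$ and $u=\ln\Omega$. The Maxwell equations $dF=d(\kappa^2{\star F})=0$ are equivalent to $d\mathcal F=dw\wedge\bar{\mathcal F}$. Using $d\varphi=(\theta_3-\theta_0)/\Sigma$, the components are
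$$X_{*q}+\frac{2X_*}z+i(PY_*)_p=-w_q\bar X_*+iw_pP\bar Y_*,\qquad X_{*p}+\frac{2iX_*}z-i(QY_*)_q=w_p\bar X_*+iw_qQ\bar Y_* .$$

Use the orthonormal coframe of the Carter metric $g^C=\Omega^2g$ along $\theta_0,dq,dp,\theta_3$. With $\mathcal D=qQ'-Q-pP'+P$, its Ricci tensor is diagonal:
$$R^C_{11}=-R^C_{00}=-\frac{Q''}{2\Sigma}+\frac{\mathcal D}{\Sigma^2},\qquad R^C_{22}=R^C_{33}=-\frac{P''}{2\Sigma}-\frac{\mathcal D}{\Sigma^2}.$$
Modulo multiples of the metric, $R_{ab}=R^C_{ab}+2\Omega^{-1}\nabla^C_a\nabla^C_b\Omega$. The Einstein equations are
$$R_{\mu\nu}=2\epsilon\phi_\mu\phi_\nu+2\kappa^2\big(F_{\mu\lambda}F_\nu{}^\lambda-\tfrac14g_{\mu\nu}F^2\big).$$
Their components $00+11$, $22-33$, $03$, $12$ and $00+33$ give
$$\Omega_{qq}/\Omega=\epsilon\phi_q^2+\Omega^2\Sigma P|Y_*|^2,\qquad\Omega_{pp}/\Omega=\epsilon\phi_p^2-\Omega^2\Sigma Q|Y_*|^2,$$
$$\Omega^2\Sigma X_*\bar Y_*=(iu_p-u_q)/z-i\big(\Omega_{pq}/\Omega-\epsilon\phi_p\phi_q\big),$$
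$$2\Omega^2\Sigma\big(|X_*|^2+PQ|Y_*|^2\big)=\tfrac12(Q''-P'')+P'u_p-Q'u_q+\frac{4(qQu_q-pPu_p)-2\mathcal D}\Sigma .$$
The first three are the reconstruction equations of [7] in our variables. The geometric sides agree with the Ricci scalars listed in [4].

The remaining Einstein equation is the trace over the Killing directions, $(\partial_1^2+\partial_2^2)\rho=0$. The scalar equation is
$$\epsilon\big[(Q\Omega^{-2}\phi_q)_q+(P\Omega^{-2}\phi_p)_p\big]=\alpha\Sigma\operatorname{Re}\big(X_*^2-PQY_*^2\big).$$
Substituting $q=e^\eta$, $p=ie^\xi$, $\Omega=e^\tau h$ and $\Sigma=2e^{2\tau}\sinh2\sigma$ in these equations and their conjugates gives (5)–(10).

## Appendix B: Higher coefficients on the ring

Assume $\tilde X_0=-\frac12s\tilde Y_0$. This holds by (19) when $E'\neq0$, and it holds in the proof of Proposition IV.2. Sums and differences of (5) at $\sigma=0$ give
$$\begin{aligned}Y_1&=-2nY_0-vY_0'-w'\tilde Y_0,&3X_1&=\delta'Y_0+\tfrac12\delta Y_0'+\tfrac12sY_1+w's\tilde Y_0,\\ \tilde Y_1&=-3n\tilde Y_0-2v\tilde Y_0'-w'Y_0,&\tilde X_1&=-\delta'\tilde Y_0-\tfrac12\delta\tilde Y_0'-\tfrac12s\tilde Y_1-\tfrac12w'sY_0 .\end{aligned}\tag{B1}$$
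Order $\sigma$ of (10) is
$$6\delta\phi_3=2s\phi'''+2(s'-Ls)\phi''-2\delta n'\phi'+\tfrac12\epsilon\alpha W_1\delta^2\big(\tilde Y_0^2-(v^2-1)Y_0^2\big). \tag{B2}$$
At order $\sigma^2$, the definition of $N$ and equation (7) give
$$N_2=W_1(Y_1\tilde Y_0+Y_0\tilde Y_1),\qquad Z_2=W_1(\tilde X_1Y_0+\tilde X_0Y_1)=-2l_4-W_1X_1\tilde Y_0 .$$

*Proof of Lemma IV.3.* Put $\mu=Y_0'/Y_0$. Take order $\sigma^2$ of the third, first and second equations of (11), eliminate $l_4$, and insert (B1):
$$\begin{aligned}\epsilon\phi'\phi'''&=sN_2+\delta'N_1+2Z_2=-\delta N_1(L+\tilde\mu+v\tilde k),\\
-\epsilon\phi''^2&=sN_2+\delta'N_1+4Z_2+6W_1X_1\tilde Y_0=\delta N_1(\mu-L+3vn+2\varpi\tilde\mu-v\tilde k+2vk),\\
3\epsilon\phi'\phi_3&=3l_3'+3Ll_3+\delta N_2+s'N_1=\delta N_1(3vL-3n-v\tilde\mu-k-\tilde k).\end{aligned}$$

By (19), $\epsilon\phi'\phi''=-\delta N_1$. The first line is therefore the equation for $v\tilde k$ in (21).

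Take the logarithmic derivative of $\epsilon\phi'\phi''=-\delta W_1Y_0\tilde Y_0$ and use $W_1'/W_1=2L$. This gives $\mu=\phi''/\phi'-2L+v\tilde k$. The equation for $k'/k$ follows, and the second line becomes the equation for $vk$.

Finally, multiplying (B2) by $\epsilon\phi'/(2\delta)$ gives
$$3\epsilon\phi'\phi_3=-\delta N_1\big[v\tilde\mu+v^2\tilde k+n-n'\phi'/\phi''+\tfrac14(k-\varpi\tilde k)\big].$$
Comparison with the third line gives the last equation of (21). ∎

## Appendix C: Absence of rational exponents

Let $\delta$, $s$ and $E$ have rational leading exponents $\lambda$, $J$ and $\beta-2$ at $\tau=0$. Since $E=\delta''/\delta-1$ has a pole, $0\le\beta<2$. Moreover, $\beta>0$ exactly when $\lambda\in\{0,1\}$. We have
$$\frac{\phi''}{\phi'}\sim\frac{\beta-2}{2\tau},\qquad\frac{\phi'''}{\phi''}\sim\frac{\beta-4}{2\tau},\qquad a,\ b=O(1/\tau).$$
The leading terms of (20) and (23) are
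$$J(J-\lambda-1)(J-2\lambda-2)=2\lambda(\lambda-1), \tag{C1}$$
$$\Big[\frac{2J(J-\lambda-1)}{\beta-2}+\frac78J-\frac94\lambda-\frac38(\beta-4)\Big]v^2+\frac38(\lambda+\beta-4)=o(1)+o(v^2). \tag{C2}$$
Since $v$ has exponent $J-\lambda$, we distinguish cases by its sign.

**1. $J>\lambda$.** Equation (C2) gives $\lambda+\beta=4$, so $\lambda=4$ and $\beta=0$. Then (C1) is $(J-4)(J^2-11J+6)=0$, which has no rational root $J>4$.

**2. $J<\lambda$.** The bracket in (C2) must vanish. If $\beta>0$, then (C1) forces $(\lambda,J)=(1,0)$, and the bracket gives $\beta=-2$, which is impossible.

If $\beta=0$, the bracket gives $(8J-18)\lambda=8J^2-15J-12$. Then (C1) becomes
$$(J-4)(20J^3-126J^2+183J+18)=0 .$$
The cubic has no root modulo $13$, and hence no rational root. The root $J=4$ gives $\lambda=4$, contrary to $J<\lambda$.

If $J=\lambda$, equation (C1) gives $\lambda\in\{0,4\}$, and $v$ tends to some $v_0\neq0$. This leaves two cases.

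**3. $J=\lambda=4$.** Here $\beta=0$. The first equation of (22) and the bound $ab=O(\tau^{-2})$ show that $\varpi$ does not vanish at $\tau=0$. Then $u_\pm=\delta(v\pm\sqrt\varpi)$ have exponent $4$. The left side of (24) has exponent $6$, while that of the right side is a multiple of $4$. This is impossible.

**4. $J=\lambda=0$.** Equation (C2) gives $v_0^2=1$. Let $c\tau^\beta$ be the first term of $\delta/\delta(0)$ that is not affine in $\tau$. Then $\beta\ne1$ and $E\sim c\beta(\beta-1)\tau^{\beta-2}$.

Integrating (20) gives $n'\sim-v_0E$. Since $v'=n-Lv$, it follows that $v''\sim-2v_0E$. Hence either $\varpi\sim-4c\tau^\beta$, or $\beta>1$ and $\varpi$ has exponent $1$.

Suppose that $\varpi\sim-4c\tau^\beta$. Using $vn=L+\varpi\Pi'/(2\Pi)$, rewrite (23) as
$$L=vn'\frac{\phi'}{\phi''}+\varpi\Big(\frac7{16}\frac{\Pi'}\Pi-\frac94L-\frac34\frac{\phi'''}{\phi''}\Big).$$
The right side is $O(\tau^{\beta-1})$, so $L\sim c\beta\tau^{\beta-1}$. Comparing coefficients gives
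$$\beta=-\frac{2\beta(\beta-1)}{\beta-2}-\frac74\beta+\frac32(\beta-4),$$
that is, $13\beta^2+6\beta-48=0$. The discriminant $2532$ is not a square, so $\beta$ is not rational.

Suppose instead that $\beta>1$ and $\varpi$ has exponent $1$. Then (22) gives $ab=o(\tau^{-2})$ and $b-a\sim(2\beta-5)/(4\tau)$. So exactly one of $a,b$ has exponent $-1$.

- If it is $b$, then $k$ has exponent $\beta-1$, and the third equation of (22) gives $\beta=1$.
- If it is $a$, then $k$ has exponent $0$, and the same equation gives $\beta=4$.

Both values are excluded. This completes the proof of Proposition IV.4.
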